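\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\cO}{\mathcal O}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Aff}{\mathbf A}
\newcommand{\Pro}{\mathbf P}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\et}{\text{\rm\'et}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Par}{Par}

\begin{document}

\title{Reducing the Grothendieck--Serre conjecture to simply connected groups by moving a cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
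Panin reduced the Grothendieck--Serre conjecture for the semi-local rings of a smooth variety to the case of semi-simple simply connected group schemes. We give a short proof of this reduction, with no fibration into curves and no equating of group schemes over a relative curve. The one geometric step is to move a cycle off the closed fibres of a flag scheme. This is the easiest case of Chow's moving lemma, and we include its proof. The facts needed about groups over fields come from the classification of bundles on the projective line. Panin's purity theorem for a morphism to a torus follows as well.
\end{abstract}

\section{Introduction}

Reductive group schemes are understood as in \cite[Exp.~XIX, 2.7]{SGA3}; in particular their fibres are connected. For such a group scheme $G$ we write $G_{der}$ for the derived group and $G^{sc}$ for the simply connected cover of $G_{der}$. A $G$-bundle is a right principal $G$-bundle.

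The conjecture of Grothendieck and Serre predicts that a generically trivial $G$-bundle over a regular local ring is trivial. Our aim is a short proof of the following reduction.

\begin{thm}\label{Main}
Let $k$ be a field, let $X$ be an irreducible smooth affine $k$-variety, and let $x_1,\dots,x_m$ be closed points of $X$. Put $\cO=\cO_{X,x_1,\dots,x_m}$ and $K=k(X)$. Let $G$ be a reductive $\cO$-group scheme. Then every $G$-bundle over $\cO$ that is trivial over $K$ is induced from a $G^{sc}$-bundle over $\cO$ that is trivial over $K$.

Hence, if the map $H^1_{\et}(\cO,H)\to H^1_{\et}(K,H)$ has trivial kernel for every semi-simple simply connected $\cO$-group scheme $H$, then
$$H^1_{\et}(\cO,G)\to H^1_{\et}(K,G)$$
has trivial kernel for every reductive $\cO$-group scheme $G$.
\end{thm}

For infinite $k$ this contains the main theorem of Panin's paper \cite[Thm.~1.0.1]{P1}. The notation $k$, $X$, $x_i$, $\cO$, $K$ is kept throughout.

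We deduce Theorem \ref{Main} from a statement about divisors, which needs two notions. Let $\cO'$ be a finite \'etale $\cO$-algebra, let $T=R_{\cO'/\cO}(\Gm)$, and let
$$\mu:G\to T$$
be any homomorphism from a reductive $\cO$-group scheme. Let $\fp$ be a height one prime of $\cO$, with residue field $\kappa(\fp)$. A cocharacter of $T_{\kappa(\fp)}$ is the same as a family of integers indexed by the primes of $\cO'$ over $\fp$. So the valuations of an element $t\in T(K)=(K\otimes_{\cO}\cO')^\times$ at these primes form a cocharacter, the \emph{order} $\ord_\fp(t)$. Next, let $F$ be a field over $\cO$. Following Merkurjev \cite{Me}, we call a cocharacter of $T_F$ \emph{special} if it equals $\mu\circ\lambda$ for some $F$-homomorphism $\lambda:\Gm\to G_F$.

\begin{thm}\label{Div}
Let $\fp$ be a height one prime of $\cO$ and let $\chi_0$ be a special cocharacter of $T_{\kappa(\fp)}$. Then there is $g\in G(K)$ such that $\ord_\fp\mu(g)=\chi_0$ and $\ord_\fq\mu(g)=0$ for all other height one primes $\fq$ of $\cO$.
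\end{thm}

The idea is as follows. A lift of $\chi_0$ to $G$ defines a parabolic subgroup, hence a point over $\fp$ of a smooth projective $X$-scheme $Y$. The closure of that point has dimension $\dim X-1$, while the fibres of $Y$ over the $x_i$ have codimension $\dim X$. So the closure can be moved off these fibres by a rational equivalence. Pushing the equivalence down, we get a product of norms with the required divisor, and these norms lie in $\mu(G(K))$.

The proof in \cite{P1}, extended to finite fields in \cite{P2}, passes through two purity theorems. It uses nice triples, the equating of group schemes, and the cases of the conjecture proved in \cite{Ni} and \cite{CTS}. The simplest earlier proof that we know is due to \v{C}esnavi\v{c}ius and Fedorov \cite[Prop.~5.1]{CF}. The lifting form of Theorem \ref{Main} is theirs, and their result also covers unramified rings of mixed characteristic, which we do not treat. Even over a field, their method fibres $X$ into curves by a presentation lemma, equates two group schemes on a cover of a relative curve, maps that curve to the affine line, and patches bundles. It then lifts the resulting family of bundles on the relative projective line. The conjecture itself is now known for $\cO$ (see \cite{FP}, \cite{Fe}, \cite{Li}). Its proofs use these constructions too, together with a theorem on bundles over $\Pro^1_{\cO}$.

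Here all of that geometry is replaced by Lemma \ref{Chow}, which is proved by a linear projection and involves no group. We quote two theorems: the classification of bundles on the projective line over a field (Theorem \ref{GH}), and the injectivity theorem for the Brauer group (Theorem \ref{Br}). Beyond them we use standard commutative algebra, the structure theory of \cite{SGA3}, and the first chapter of \cite{Fu}. The results of \cite{Ni} and \cite{CTS} are not needed.

The individual tools are not new. Lemma \ref{Chow} and the construction in its proof are Chow's \cite{Ch}, \cite{Ro}. Section \ref{SecSpecial} gives a form of the norm principle of Gille \cite{Gi1} and Merkurjev \cite{Me}. The use of bundles on the line to prove it goes back to Gille. The link between special cocharacters and projective homogeneous varieties is in \cite{Me} and \cite{GS}. We give direct proofs because we need inseparable extensions. A different moving lemma was applied to a quadric over a semi-local ring in \cite{P3}. The last step of Section \ref{SecMain} is the standard argument of \cite[Prop.~A.5.1]{Ce}. What appears to be new is that Chow's lemma and this norm principle together give Theorem \ref{Main}.

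Section \ref{SecNorms} fixes notation. Section \ref{SecLine} contains a computation on the projective line, and Section \ref{SecSpecial} establishes three properties of special cocharacters. The moving lemma is in Section \ref{SecChow}. Theorems \ref{Div} and \ref{Main} are proved in Sections \ref{SecDiv} and \ref{SecMain}. Section \ref{SecPurity} derives purity.

\section{Norms and orders}\label{SecNorms}

In Sections \ref{SecNorms}--\ref{SecSpecial} we fix $\mu:G\to T$ as above, and rings and fields are $\cO$-algebras. For an $\cO$-algebra or $\cO$-scheme $S$ put $S'=S\otimes_\cO\cO'$. Thus $T(S)$ is the group of units on $S'$. A cocharacter of $T_S$ is an endomorphism of $\Gm$ over $S'$, that is, a locally constant function $\chi:S'\to\mathbb Z$. It sends a unit $a$ on $S$ to the unit $a^\chi$ on $S'$.

Let $L/F$ be a finite field extension, not necessarily separable. The rings $F'$ and $L'$ are finite products of fields, and $L'$ is free over $F'$. We write $N_{L/F}$ for the norm of $L'/F'$ and of its base changes. For a cocharacter $\chi$ of $T_L$ define a cocharacter of $T_F$ by
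$$(\tr_{L/F}\chi)(u)=\sum_{v\mapsto u}[\kappa(v):\kappa(u)]\,\chi(v),\qquad u\in\Spec F',\ v\in\Spec L'.$$
Both $N$ and $\tr$ are transitive in towers, and
\begin{equation}\label{proj}
N_{L/F}(a^\chi)=a^{\tr_{L/F}\chi}\qquad\text{for }a\in F^\times.
\end{equation}

Let $V$ be a discrete valuation ring with residue field $\kappa$ and uniformizer $\varpi$. The maximal ideals of $V'$ are the points of $\Spec\kappa'$. The valuations of $t\in T(\Frac V)$ at these ideals form a cocharacter $\ord_V(t)$ of $T_\kappa$. It is additive in $t$, vanishes on $T(V)$, and does not change when $V$ is completed. Since $V'$ is \'etale over $V$, we have $\ord_V(\varpi^\chi)=\chi_\kappa$ for each cocharacter $\chi$ of $T_V$.

If $E$ is a $G$-bundle over $S$, an $S$-morphism $\nu:E\to T_S$ is called \emph{equivariant} if $\nu(eg)=\nu(e)\mu(g)$.

\section{One lemma on the projective line}\label{SecLine}

Let $s$ be the coordinate on $\Aff^1\subset\Pro^1$. We use the theorem of Grothendieck and Harder in the following form; see \cite[Thm.~3.8]{Gi2}, \cite{An} or \cite[\S4.2]{We}.

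\begin{thm}\label{GH}
Let $G_F$ be a connected reductive group over a field $F$. A $G_F$-bundle on $\Pro^1_F$ that is trivial at some $F$-point is induced from the tautological $\Gm$-bundle by a cocharacter of $G_F$. In other words, it has sections $e_0$ over $\Pro^1_F-\{\infty\}$ and $e_\infty$ over $\Pro^1_F-\{0\}$ such that $e_\infty=e_0\lambda(s)$ for an $F$-homomorphism $\lambda:\Gm\to G_F$.
\end{thm}

\begin{lem}\label{Line}
Let $F$ be a field and let $z$ be a closed point of $\Aff^1_F$. Let $V$ be the completed local ring at $z$, let $L$ be its residue field, and let $c\in L$ be the class of $s$. Let $E$ be a $G_F$-bundle over $V$ with an equivariant morphism $\nu:E\to T_V$. Let $e\in E(\Frac V)$ and put $\chi=\ord_V\nu(e)$. Then $\tr_{L/F}\chi$ is special, and
$$N_{L/F}\big((s-c)^\chi\big)\in\mu\big(G(\Aff^1_F-\{z\})\big).$$
\end{lem}

\begin{proof}
Use $e$ to glue $E$ to the trivial bundle over $\Pro^1_F-\{z\}$ (formal gluing, \cite{BL}). We get a bundle on $\Pro^1_F$ whose restriction to $V$ is $E$, and for which $e$ is a section over $\Pro^1_F-\{z\}$. It is trivial at $\infty$, so Theorem \ref{GH} provides $e_0$, $e_\infty$ and $\lambda$. Write
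$$e=e_0g=e_\infty h,\qquad g\in G(\Aff^1_F-\{z\}),\quad h\in G(\Pro^1_F-\{0,z\}).$$
Then $g=\lambda(s)h$. Put $f=\mu(g\cdot h(\infty)^{-1})$. This is a rational function on $\Pro^1_{F'}$, and we compute it.

On $\Aff^1_{F'}$ the function $f$ is a unit away from the points over $z$. Since $\nu(e)=\nu(e_0)\mu(g)$ and $\nu(e_0)\in T(V)$, we have $\ord_V f=\chi$. Finally, the function $s^{-\mu\circ\lambda}f=\mu(h\cdot h(\infty)^{-1})$ takes the value $1$ at infinity.

So over each point $u\in\Spec F'$ the function $f$ is a quotient of monic polynomials, of degree $(\mu\circ\lambda)(u)$. Its divisor on $\Aff^1_{\kappa(u)}$ is $\sum_{v\mapsto u}\chi(v)[v]$, where $v$ runs over $\Spec L'\subset\Aff^1_{F'}$. The field $\kappa(v)$ is generated by $c$ over $\kappa(u)$, so the monic equation of $v$ is $N_{\kappa(v)/\kappa(u)}(s-c)$. Therefore $f=N_{L/F}((s-c)^\chi)$. Comparing degrees gives $\tr_{L/F}\chi=\mu\circ\lambda$.
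\end{proof}

\section{Special cocharacters}\label{SecSpecial}

\begin{prop}[Orders are special]\label{Ord}
Let $E$ be a $G$-bundle over $\cO$, let $\nu:E\to T$ be equivariant, and let $e\in E(K)$. Then $\ord_\fp\nu(e)$ is special for every height one prime $\fp$ of $\cO$.
\end{prop}

\begin{proof}
Put $\kappa=\kappa(\fp)$. Since $\cO_\fp$ contains a field, Cohen's theorem identifies its completion with $V=\kappa[[s]]$. The canonical map $\cO\to V$ and the composite $\cO\to\kappa\subset V$ agree modulo $s$.

The two pull-backs of $(\cO',G,\mu)$ to $V$ are isomorphic, by an isomorphism that is the identity modulo $s$. For $\cO'$ and $G$ this is Hensel's lemma, because $\cO'$ is finite \'etale and the scheme of isomorphisms between two reductive group schemes is smooth \cite[Exp.~XXIV, \S1]{SGA3}. Compatibility with $\mu$ is automatic. Indeed, a homomorphism from $G$ to a torus factors through the torus $G/G_{der}$, and two homomorphisms of $V$-tori that agree over $\kappa$ are equal.

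Now apply Lemma \ref{Line} with $F=L=\kappa$ and $z=0$.
\end{proof}

\begin{prop}[Norm principle]\label{Norm}
Let $L/F$ be a finite field extension and let $\chi$ be a special cocharacter of $T_L$. Then $\tr_{L/F}\chi$ is special, and $N_{L/F}(a^\chi)\in\mu(G(F))$ for every $a\in L^\times$.
\end{prop}

\begin{proof}
Suppose first that $L=F(a)$ with $a\ne0$. Let $z\in\Aff^1_F$ be the closed point with residue field $L$ given by $s=-a$. Let $V$ be the completed local ring at $z$, with uniformizer $\varpi$. Write $\chi=\mu\circ\lambda$. The scheme of cocharacters of $G$ is smooth \cite[Exp.~XI, 4.2]{SGA3}, so $\lambda$ lifts to a cocharacter $\tilde\lambda$ of $G_V$. Apply Lemma \ref{Line} to $E=G_V$, $\nu=\mu$ and $e=\tilde\lambda(\varpi)$, for which $\ord_V\nu(e)=\chi$. It shows that $\tr_{L/F}\chi$ is special and that $N_{L/F}((s+a)^\chi)$ lies in $\mu(G(\Aff^1_F-\{z\}))$. Since $z\neq0$, we may set $s=0$. This gives $N_{L/F}(a^\chi)\in\mu(G(F))$.

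Any finite extension is a tower of simple ones, so the first assertion holds in general. In particular, for any $a\in L^\times$ the cocharacter $\psi=\tr_{L/F(a)}\chi$ is special. By (\ref{proj}) and the case already treated,
$$N_{L/F}(a^\chi)=N_{F(a)/F}(a^\psi)\in\mu(G(F)).$$
\end{proof}

\begin{prop}[A projective family]\label{Flag}
Let $\fp$ be a prime of $\cO$ and let $\chi_0$ be a special cocharacter of $T_{\kappa(\fp)}$. There are a connected smooth projective $\cO$-scheme $Y$ and a cocharacter $\chi$ of $T_Y$ such that
\begin{itemize}
\item[\rm(1)] for each point $y\in Y$ the cocharacter $\chi_y$ of $T_{\kappa(y)}$ is special;
\item[\rm(2)] some point $y_0\in Y$ over $\fp$ has $\kappa(y_0)=\kappa(\fp)$ and $\chi_{y_0}=\chi_0$.
\end{itemize}
\end{prop}

\begin{proof}
The scheme $\Par(G)$ of parabolic subgroups of $G$ is smooth and projective over $\cO$ \cite[Exp.~XXVI, 3.5]{SGA3}. Let $P$ be the universal parabolic subgroup over it, and let $D$ be the maximal central torus of the reductive group scheme $P/\rad^u(P)$. The unipotent radical $\rad^u(P)$ lies in $G_{der}$, so $\mu$ induces a homomorphism $\bar\mu:D\to T_{\Par(G)}$.

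Since $\Par(G)$ is normal and noetherian, $D$ splits over a finite \'etale cover \cite[Exp.~X, 5.16]{SGA3}. So every connected component $Y$ of the scheme of cocharacters of $D$ is finite \'etale over $\Par(G)$. Hence $Y$ is smooth and projective over $\cO$. Let $\chi$ be the composite of the universal cocharacter $\Gm\to D_Y$ with $\bar\mu$. For $y\in Y$ the group $P_y$ has a Levi subgroup over $\kappa(y)$ \cite[Exp.~XXVI, 2.3]{SGA3}, and this subgroup maps isomorphically onto $P_y/\rad^u(P_y)$. Thus every cocharacter of $D_y$ lifts to $P_y\subset G_{\kappa(y)}$. This proves (1) for every component $Y$.

Write $\chi_0=\mu\circ\lambda$. The centralizer of $\lambda$ is a Levi subgroup of the parabolic subgroup $P(\lambda)\subset G_{\kappa(\fp)}$ attached to $\lambda$ \cite[Exp.~XXVI, 6.1]{SGA3}, and $\lambda$ is central in it. So the pair $(P(\lambda),\lambda)$ defines a $\kappa(\fp)$-point $y_0$ of the scheme of cocharacters of $D$, with $\chi_{y_0}=\chi_0$. Take for $Y$ the component containing $y_0$.
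\end{proof}

\section{Moving cycles}\label{SecChow}

\begin{lem}[Chow]\label{Chow}
Let $Y$ be a smooth quasi-projective $k$-scheme of pure dimension $n$, let $B\subset Y$ be closed, and let $r+\dim B<n$. Then every $r$-cycle on $Y$ is rationally equivalent to a cycle whose support misses $B$.
\end{lem}

\begin{proof}
Let $I\subset CH_r(Y)$ be the subgroup generated by the subvarieties missing $B$. We show that $[W]\in I$ for every integral closed $W\subset Y$ of dimension $r$.

Suppose that $k$ is infinite. We use noetherian induction on the closed set $W\cap B$. If it is empty there is nothing to prove. Otherwise choose $w\in(W\cap B)(\bar k)$. Embed $Y$ in a projective space, and let $\bar Y$ and $\bar W$ be the closures. Over $\bar k$ consider three closed subsets of that space:
\begin{itemize}
\item the set $\bar Y$;
\item the embedded tangent space of $Y$ at $w$;
\item the closure of the union of the lines that join a point of $\bar W$ to a different point of $B$.
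\end{itemize}
Each has dimension at most $n$; for the last one, this is because $r+\dim B+1\le n$. As $k$ is infinite, there are $n+1$ linear forms over $k$ with no common zero on any of the three. They define a finite morphism $\pi:\bar Y\to\Pro^n$. Its restriction $\pi_Y$ to $Y$ is flat, being a quasi-finite morphism of smooth schemes of the same dimension. By the choice of the forms,
\begin{itemize}
\item[(a)] $\pi$ is \'etale at $w$;
\item[(b)] if $v\in\bar W(\bar k)$, $b\in B(\bar k)$ and $\pi(v)=\pi(b)$, then $v=b$.
\end{itemize}

Let $\Sigma=\pi(\bar W)$ with its reduced structure, and let $\tilde W=\pi_Y^{-1}(\Sigma)$ as a scheme. The cycle $[\Sigma]$ is rationally equivalent to a multiple of any $r$-dimensional linear subspace of $\Pro^n_k$. Since $r+\dim B<n$, that subspace can be chosen to miss $\pi(B)$. Hence $[\tilde W]=\pi_Y^*[\Sigma]$ lies in $I$.

By (a) and (b), the geometric fibre of the finite morphism $\bar W\to\Sigma$ over $\pi(w)$ is the reduced point $w$. By Nakayama's lemma the injection $\cO_\Sigma\to\pi_*\cO_{\bar W}$ is then an isomorphism near $\pi(w)$. So $W$ and $\tilde W$ are both \'etale over $\Sigma$ at $w$. The closed immersion $W\subset\tilde W$ is therefore \'etale at $w$, and so is an isomorphism near $w$. Thus the support of the cycle $[\tilde W]-[W]$ does not contain $w$. By (b) we also have $\tilde W\cap B=W\cap B$ as sets. So each component of this cycle meets $B$ in a proper closed subset of $W\cap B$. By induction $[\tilde W]-[W]\in I$, whence $[W]\in I$.

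Suppose that $k$ is finite, and let $\ell$ be a prime. Apply the above over the union of the extensions of $k$ of $\ell$-power degree. The resulting equivalence is defined over one of them, say of degree $\ell^j$. Pushing it forward to $Y$ gives $\ell^j[W]\in I$. Taking $\ell=2$ and $\ell=3$ we get $[W]\in I$.
\end{proof}

\section{Proof of Theorem \ref{Div}}\label{SecDiv}

We recall two facts on the divisor of a rational function. It commutes with \'etale pull-back. Its push-forward under a proper surjective morphism of varieties is zero if the dimension drops, and is the divisor of the norm of the function otherwise \cite[Prop.~1.4]{Fu}.

\begin{proof}[Proof of Theorem \ref{Div}]
Take $Y$, $\chi$ and $y_0$ from Proposition \ref{Flag}. Shrink $X$ around $x_1,\dots,x_m$ so that $\cO'$, $Y$ and $\chi$ extend over $X$. Keeping the same letters, we have a finite \'etale morphism $X'\to X$, a smooth projective morphism $p:Y\to X$ with $Y$ of some pure dimension $n$, and a locally constant function $\chi$ on $Y'=Y\times_XX'$.

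Put $d=\dim X$. The closure $W$ of $y_0$ has dimension $d-1$, and the set $B=p^{-1}\{x_1,\dots,x_m\}$ has dimension $n-d$. So Lemma \ref{Chow} gives an equality of cycles
\begin{equation}\label{move}
[W]=\zeta+\sum_j\dv_{W_j}(a_j).
\end{equation}
Here the support of $\zeta$ misses $B$, the $W_j\subset Y$ are integral closed subschemes of dimension $d$, and $a_j\in k(W_j)^\times$.

For a cycle $\alpha$ on $Y$ define a cycle $\Phi(\alpha)$ on $X'$ as follows: pull $\alpha$ back to $Y'$, multiply by the function $\chi$, and push forward along the proper morphism $Y'\to X'$. We apply $\Phi$ to each term of (\ref{move}) and restrict the result to $\Spec\cO'$.
\begin{itemize}
\item By Proposition \ref{Flag}(2), the term $[W]$ gives $\sum_{\fp'}\chi_0(\fp')[\fp']$, where $\fp'$ runs over the primes of $\cO'$ above $\fp$.
\item The image in $X$ of the support of $\zeta$ is closed and contains no $x_i$. So it misses $\Spec\cO$, and the term $\zeta$ gives $0$.
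\item The function $\chi$ is constant on each irreducible component of the reduced scheme $W_j\times_XX'$. So $\Phi(\dv_{W_j}(a_j))$ is the push-forward of the divisor of the rational function $a_j^\chi$ on that scheme. It is $0$ if $W_j$ does not dominate $X$. Otherwise $k(W_j)/K$ is finite, and it is the divisor of $t_j=N_{k(W_j)/K}(a_j^\chi)\in T(K)$.
\end{itemize}
Let $t$ be the product of the $t_j$ over the dominant $W_j$. We have shown that $\ord_\fp t=\chi_0$ and that $\ord_\fq t=0$ for $\fq\ne\fp$. The generic point of a dominant $W_j$ lies over $\Spec\cO$, so $\chi$ is special at that point by Proposition \ref{Flag}(1). By Proposition \ref{Norm} each $t_j$ lies in $\mu(G(K))$, and hence so does $t$.
\end{proof}

\section{Proof of Theorem \ref{Main}}\label{SecMain}

Every $\cO$-group scheme of multiplicative type and of finite type is a closed subgroup of $R_{A/\cO}(\Gm)$ for some finite \'etale $\cO$-algebra $A$. Indeed, it splits over a finite Galois cover \cite[Exp.~X, 5.16]{SGA3}, say with group $\Gamma$, and its character module is a quotient of a free $\mathbb Z[\Gamma]$-module of finite rank.

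\begin{prop}\label{Der}
Let $G$ be a reductive $\cO$-group scheme. Every generically trivial $G$-bundle $E$ over $\cO$ is induced from a generically trivial $G_{der}$-bundle.
\end{prop}

\begin{proof}
Embed the torus $G/G_{der}$ in some $T=R_{\cO'/\cO}(\Gm)$, and let $\mu:G\to T$ be the resulting homomorphism. Since $\cO'$ is semi-local, $H^1_\et(\cO,T)=\operatorname{Pic}(\cO')=0$. A trivialization of the induced bundle $E\times^GT$ gives an equivariant morphism $\nu:E\to T$.

Choose $e\in E(K)$. The orders $\ord_\fp\nu(e)$ vanish for almost all $\fp$, and they are special by Proposition \ref{Ord}. Multiplying finitely many elements given by Theorem \ref{Div}, we find $g\in G(K)$ such that $\mu(g)$ and $\nu(e)$ have the same order at every $\fp$. As $\cO'$ is normal, the element $t=\nu(eg^{-1})$ lies in $T(\cO)$.

The morphism $E/G_{der}\to T$ induced by $\nu$ is a closed immersion, as one sees after trivializing $E$ \'etale locally. The section $t$ lies in $E/G_{der}$ over $K$, and hence over $\cO$. The fibre of $E\to E/G_{der}$ over $t$ is a $G_{der}$-bundle that induces $E$. It has the $K$-point $eg^{-1}$.
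\end{proof}

To pass from $G_{der}$ to $G^{sc}$ we use a theorem of Grothendieck \cite[Cor.~1.8]{Gr}.

\begin{thm}\label{Br}
For a regular noetherian domain $A$ the map $H^2_\et(A,\Gm)\to H^2_\et(\Frac A,\Gm)$ is injective.
\end{thm}

\begin{proof}[Proof of Theorem \ref{Main}]
The kernel $Z$ of the central isogeny $G^{sc}\times\rad(G)\to G$ is finite of multiplicative type. Embed it in $Q=R_{A/\cO}(\Gm)$ with $A$ finite \'etale over $\cO$, and put
$$\tilde G=(G^{sc}\times\rad(G)\times Q)/Z,$$
where $Z$ is embedded diagonally. This is a reductive group scheme, and it is a central extension
$$1\to Q\to\tilde G\to G\to1.$$
Since $Z\to Q$ is injective, $G^{sc}$ embeds in $\tilde G$. It is semi-simple and normal with commutative quotient, so $\tilde G_{der}=G^{sc}$.

Let $E$ be a generically trivial $G$-bundle. The obstruction to lifting it to $\tilde G$ lies in $H^2_\et(\cO,Q)=H^2_\et(A,\Gm)$ and dies over $K$. It vanishes by Theorem \ref{Br}, applied to the factors of $A$. So $E$ is induced from a $\tilde G$-bundle $\tilde E$. The class of $\tilde E_K$ comes from $H^1_\et(K,Q)$, which is trivial by Hilbert's Theorem 90. Thus $\tilde E$ is generically trivial. By Proposition \ref{Der} it is induced from a generically trivial $G^{sc}$-bundle, and hence so is $E$.

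Under the hypothesis of the second assertion that $G^{sc}$-bundle is trivial. So $E$ is trivial.
\end{proof}

\section{Purity}\label{SecPurity}

Purity was not used above, but it follows from the same two statements.

\begin{cor}
Let $\mu:G\to C$ be a homomorphism from a reductive $\cO$-group scheme to an $\cO$-torus. Suppose that $c\in C(K)$ lies in $C(\cO_\fp)\cdot\mu(G(K))$ for every height one prime $\fp$ of $\cO$. Then $c$ lies in $C(\cO)\cdot\mu(G(K))$.
\end{cor}

\begin{proof}
Embed $C$ in some $T=R_{\cO'/\cO}(\Gm)$. For each $\fp$ we have $\ord_\fp c=\ord_\fp\mu(g_\fp)$ with $g_\fp\in G(K)$. This order is special by Proposition \ref{Ord}, applied to the trivial bundle. By Theorem \ref{Div} there is $g\in G(K)$ such that $c\,\mu(g)^{-1}$ has order zero at every $\fp$. So $c\,\mu(g)^{-1}\in C(K)\cap T(\cO)=C(\cO)$.
\end{proof}

When $\mu$ is smooth with reductive kernel, this is \cite[Theorem A]{P1}. For smooth $\mu$ with arbitrary kernel see \cite{P4}.

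\end{document}
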